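\documentclass[aps,prd,floatfix,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{slashed}
\begin{document}
\title{Rare decay $t\to c\gamma\gamma$ via scalar leptoquarks: amplitude for arbitrary masses, closed-form width, and a bound for any number of doublets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The one-loop scalar leptoquark (LQ) amplitude for $f_i\to f_j\gamma\gamma$ is obtained for arbitrary masses, charges and complex couplings in terms of two ultraviolet finite parametric integrals. The only previous calculation assumed a massless final fermion, in which case the $t\to c\gamma\gamma$ width with a photon energy cut is collinear divergent. We keep the charm quark mass and give the width in closed form, at leading order in $m_t^2/M^2$, for any number of LQ doublets with hypercharge $7/6$ and masses of order $M$. For chiral couplings and $E_\gamma>5$ GeV the one-loop rate is $1.6\%$ of the $t\to c\gamma$ rate, whatever the LQ spectrum. In the three-doublet model of the $B$ anomalies it is about 30 times smaller than previously reported. We also derive a nearly saturated upper bound on the one-loop rate. It involves only flavor conserving sums of squared couplings, so it cannot be evaded by cancellations among doublets. Finally, the Higgs pole exceeds the one-loop continuum for portal couplings above $1.2$--$2.1$, depending on the quark chirality, and can raise the branching ratio to $10^{-10}$ for unit Yukawa couplings and $M=1$ TeV.
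\end{abstract}
\maketitle

\section{Introduction}
\label{introduction}
Flavor changing neutral current decays of the top quark have negligible rates in the standard model (SM) \cite{Aguilar}, which makes them clean probes of new physics. Scalar leptoquarks (LQs) induce them at one loop. The two-body modes were studied in Refs.~\cite{Kim,Bolanos}, and the amplitude for $f_i\to f_j\gamma$ is known for arbitrary masses \cite{Lavoura}.

Less is known about two-photon modes. The decay $t\to c\gamma\gamma$ has been considered through neutral scalar exchange \cite{DiazCruz,Yue} and, recently, through tree-level dipole and Higgs operators \cite{Jueid}. Effective theory results exist for $b\to s\gamma\gamma$ \cite{Reina,Asatrian,AsatrianMass} and $\ell_i\to\ell_j\gamma\gamma$ \cite{Fortuna}. The only LQ calculation we know of is that of Bola\~nos-Carrera, Tavares-Velasco and S\'anchez-V\'elez \cite{Source}. They expressed the $f_i\to f_j\gamma\gamma$ amplitude for $m_j=0$ through Passarino-Veltman coefficients and estimated numerically ${\rm Br}(t\to c\gamma\gamma)\sim10^{-12}$--$10^{-11}$, for one doublet (scenario I) and for the three-doublet model of Ref.~\cite{Crivellin} (scenario II). They regarded these values as the largest attainable, barring fine-tuned models with more LQs.

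In this work we go beyond Ref.~\cite{Source} in four respects. First, we obtain a compact amplitude that is exact in all four masses. Second, we use $m_c\neq0$ to obtain a finite width in closed form, which includes the neutrino loop and revises the estimate for scenario II. Third, we replace the parameter scan by an inequality that holds for any number of doublets, tuned or not. Fourth, we add the Higgs pole, which is absent from the one-loop amplitude but can dominate the rate.

Section~\ref{model} fixes the model. The amplitude and the width are derived in Sec.~\ref{calculation}, the bound and the estimates are given in Sec.~\ref{bounds}, and Sec.~\ref{conclusions} contains our conclusions. Three appendices supply the intermediate steps.

\section{A renormalizable model with several scalar LQ doublets}
\label{model}
We add to the SM any number of scalars $R_2^a\sim(3,2,7/6)$, whose components $\Omega^a_{5/3}$ and $\Omega^a_{2/3}$ share the mass $M_a$. With $P_\pm=(1\pm\gamma_5)/2$, the interactions that we need read, in the mass basis,
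\begin{equation}
\label{Lag}
\mathcal L\supset\sum_{q=c,t}\sum_{\ell,a}\Big[\bar q\big(y^+_{q\ell a}P_++y^-_{q\ell a}P_-\big)\ell\,\Omega^a_{5/3}-y^-_{q\ell a}\,\bar qP_-\nu_\ell\,\Omega^a_{2/3}+\text{H.c.}\Big]-vH\sum_a\lambda_aR_2^{a\dagger}R_2^a .
\end{equation}
The complex couplings $y^+$ and $y^-$ correspond to $Y^{LR}$ and $Y^{RL}$ of Ref.~\cite{Source}, with any quark mixing absorbed in $y^+$. The portal couplings $\lambda_a$ are taken diagonal in $a$, as in scenarios I and II; they enter only the Higgs pole. Note that $\Omega_{2/3}$ contributes to $t\to c\gamma\gamma$ through a neutrino loop whenever $y^-_cy^-_t\neq0$.

\section{Scalar LQ contribution to the $t\to c\gamma\gamma$ decay}
\label{calculation}

\subsection{One-loop amplitude for arbitrary masses}
Consider a scalar $S$ of mass $M$ and charge $Q_S$, and a fermion $f_k$ of mass $m_k$ and charge $Q_k$. They couple to two fermions with charge $Q=Q_k+Q_S$ and masses $m_i>m_j$ through $\sum_{n=i,j}\bar f_n\Gamma_nf_kS+\text{H.c.}$, where $\Gamma_n=y_n^+P_++y_n^-P_-$. We write $\bar\Gamma_n=\gamma^0\Gamma_n^\dagger\gamma^0$, and $\widetilde\Gamma_n$ for $\Gamma_n$ with $P_+\leftrightarrow P_-$. The momenta are
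\begin{equation}
f_i(p)\to f_j(p')\,\gamma(p_1)\,\gamma(p_2),\qquad K=p_1+p_2,\qquad u=K^2 .
\end{equation}
The outgoing polarization vectors $\epsilon_b$ ($b=1,2$) are chosen orthogonal to both $p_1$ and $p_2$. Any other gauge is recovered by the substitution $\epsilon_1\to\epsilon_1-p_1\,\epsilon_1\cdot p_2/p_1\cdot p_2$ and its counterpart for $\epsilon_2$. We define $\Sigma_b=\slashed p_b\slashed\epsilon_b$.

All integration parameters run over $[0,1]$. We set $\bar x=1-x$ and
\begin{equation}
\hat Q=xQ_k-\bar xQ_S,\qquad G=m_k\Gamma_j+\bar x\,m_j\widetilde\Gamma_j,\qquad \Delta_0=xm_k^2+\bar xM^2-i0 .
\end{equation}
An index $r$ labels the two internal lines and an auxiliary line $r=0$, with
\begin{equation}
\begin{array}{c|cccc}
r&Q_r&\xi_r&\eta_r&\omega_r\\ \hline
k&Q_k&x&x&1\\
S&Q_S&\bar x&-\bar x&0\\
0&Q&x\bar x&0&1
\end{array}
\qquad\qquad v_b^r=Q_r\big(\omega_r\xi_r\Sigma_b-2x\bar x\,\epsilon_b\cdot p\big).
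\end{equation}
The sum of all box, triangle and bubble diagrams is then
\begin{equation}
\label{amp}
\mathcal M=e^2\,\bar u_j\bigg\{\Lambda_{12}+Q\bigg[\Lambda_1(p-p_2)\frac{1}{\slashed p-\slashed p_2-m_i}\slashed\epsilon_2+\slashed\epsilon_2\frac{1}{\slashed p-\slashed p_1-m_j}\Lambda_1(p)+(1\leftrightarrow2)\bigg]\bigg\}u_i ,
\end{equation}
where
\begin{align}
\label{L1}
\Lambda_b(q)&=\frac{1}{16\pi^2}\int dx\,d\sigma\;x\hat Q\;\frac{G\Sigma_b+\bar x\sigma\,\Gamma_j[\Sigma_b,\slashed q]}{\Delta_0-x\bar x\,\big(q-(1-\sigma)p_b\big)^2}\;\bar\Gamma_i,\\
\label{L12}
\Lambda_{12}&=\frac{1}{16\pi^2}\int dx\,d\sigma_1d\sigma_2\Big[\sum_{r,r'=k,S}\big(GX_{rr'}+\Gamma_jZ_{rr'}\big)-GX_{00}\Big]\bar\Gamma_i ,
\end{align}
with
\begin{align}
\label{X}
X_{rr'}&=\frac{\mathcal T(v_1^rv_2^{r'})}{\Delta_{rr'}^2}+2Q_rQ_{r'}\,\epsilon_1\cdot\epsilon_2\,\frac{\delta_{rr'}\xi_r\,\delta(\sigma_1-\sigma_2)-\eta_r\eta_{r'}}{\Delta_{rr'}},\\
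\label{Z}
Z_{rr'}&=-\big(\eta_r\sigma_1\slashed p_1+\eta_{r'}\sigma_2\slashed p_2\big)X_{rr'}
+\eta_rQ_r\slashed\epsilon_1v_2^{r'}\Big(\frac1{\Delta_{rr'}}-\frac1{\Delta_{rr'}|_{\sigma_1=1}}\Big)\nonumber\\
&\quad+\eta_{r'}Q_{r'}\slashed\epsilon_2v_1^{r}\Big(\frac1{\Delta_{rr'}}-\frac1{\Delta_{rr'}|_{\sigma_2=1}}\Big),\\
\label{Delta}
\Delta_{rr'}&=\Delta_0-x\bar x\,\bar p^{\,2}-\delta_{rr'}\xi_r\,u\rho,\qquad \bar p=p-\sum_b(1-\sigma_b)p_b,\qquad \rho=\min(\sigma_1,\sigma_2)-\sigma_1\sigma_2 .
\end{align}
The symbol $\mathcal T$ puts the factor with the larger $\sigma_b$ on the left. There is no color factor for external quarks, whereas for $\ell_i\to\ell_j\gamma\gamma$ the amplitude must be multiplied by $N_c=3$.

To derive these formulas we use Schwinger's proper-time representation \cite{Schwinger} in the background $A=\sum_b\epsilon_be^{ip_b\cdot w}$, in the spirit of worldline methods \cite{Schubert}. Let $\Pi_r=i\partial-eQ_rA$. The amplitude is the term bilinear in $\epsilon_1$ and $\epsilon_2$ of
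\begin{equation}
\label{action}
-i\int d^4w\,d^4w'\;\bar\psi_j(w)\,\Gamma_j\,\langle w|\frac{\slashed\Pi_k+m_k}{m_k^2-\slashed\Pi_k^2}|w'\rangle\,\langle w|\frac{1}{M^2-\Pi_S^2}|w'\rangle\,\bar\Gamma_i\,\psi_i(w'),
\end{equation}
where the solutions of $\slashed\Pi_0\psi_n=m_n\psi_n$ account for emission from the external legs. We exponentiate the two denominators with proper times $x\tau$ and $\bar x\tau$. A lower cutoff on $\tau$ regulates all intermediate steps in four dimensions and preserves gauge invariance.

Two rearrangements remove the bubble diagrams. First, at the point $w$ we write
\begin{equation}
\Pi_k=\bar x\,(\Pi_k+\Pi_S)+\Pi_{\rm rel},\qquad \Pi_{\rm rel}=x\Pi_k-\bar x\Pi_S .
\end{equation}
The first term is $\bar x\Pi_0$ acting on the product of the propagators. Integrating it by parts onto $\bar\psi_j$ turns the numerator $\Gamma_j(\slashed\Pi_k+m_k)$ into $G+\Gamma_j\slashed\Pi_{\rm rel}$.

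Second, the Dirac equation gives $m_j\int\bar\psi_jP_\pm\psi_i=m_i\int\bar\psi_jP_\mp\psi_i$. Both integrals therefore vanish for $m_i\ne m_j$, and so does
\begin{equation}
\label{zero}
\frac1{16\pi^2}\int dx\,\frac{d\tau}{\tau}\,e^{-\tau\Delta_0}\int d^4w\;\bar\psi_j\,G\,e^{x\bar x\tau\slashed\Pi_0^2}\,\bar\Gamma_i\psi_i .
\end{equation}
We subtract this zero from Eq.~\eqref{action}. It is the auxiliary line $r=0$.

Each line now has proper time $\xi_r\tau$, a one-photon vertex $eQ_r(\omega_r\Sigma_b-2\epsilon_b\cdot i\partial)$ and a seagull vertex $2e^2Q_r^2\,\epsilon_1\cdot\epsilon_2$. Let photon $b$ leave line $r_b$ after a fraction $\sigma_b$ of its proper time. The time-averaged momenta of the lines $k$ and $S$ add up to $\bar p$, so we write them as $\bar x\bar p+l$ and $x\bar p-l$. The time average of the squared momentum of a line equals the square of its average, plus $u\rho$ if the line emits both photons. Hence the total exponent is $\tau(l^2-\Delta_{r_1r_2})$. In our gauge the vertices and the relative momentum become
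\begin{equation}
\label{rules}
e\tau\,d\sigma_b\,\big(v_b^{r_b}-2Q_{r_b}\eta_{r_b}\,\epsilon_b\cdot l\big),\qquad
\Pi_{\rm rel}=l-\sum_b\eta_{r_b}\sigma_bp_b-e\hat QA(w).
\end{equation}
The Gaussian integral over $l$ leaves the measure $dx\,d\tau/(16\pi^2\tau)$ and the contraction $l^\mu l^\nu\to-g^{\mu\nu}/(2\tau)$.

With no photon on the loop, the $G$ term cancels against Eq.~\eqref{zero} and the $\Pi_{\rm rel}$ term vanishes.

With one photon and incoming momentum $q$, the $G$ term contains $v_b^k+v_b^S-v_b^0=x\hat Q\Sigma_b$. Calling $\Delta(\sigma)$ the denominator of Eq.~\eqref{L1}, the $\Pi_{\rm rel}$ term is
\begin{equation}
e\hat Q\int d\sigma\Big[2\tau x\bar x\sigma\,(\epsilon_b\cdot q)\,\slashed p_b\,e^{-\tau\Delta(\sigma)}+\slashed\epsilon_b\big(e^{-\tau\Delta(\sigma)}-e^{-\tau\Delta(1)}\big)\Big]
=e\tau\hat Q\,x\bar x\int d\sigma\,\sigma\,[\Sigma_b,\slashed q]\,e^{-\tau\Delta(\sigma)},
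\end{equation}
after an integration by parts in $\sigma$.

With two photons, the product of the vertices, their mutual contraction and the seagull give the three terms of $X_{rr'}$. The three terms of $\Pi_{\rm rel}$ give $Z_{rr'}$: the sum over $b$ multiplies $X_{rr'}$, $\slashed l$ is contracted with one vertex, and $A(w)$ emits a photon at $\sigma_b=1$ with strength $\hat Q=\sum_{r=k,S}\eta_rQ_r$.

Every surviving term carries $\tau^n$ with $n=1$ or $2$. The cutoff can thus be removed, and the $\tau$ integral replaces $\tau^ne^{-\tau\Delta}$ by $\Delta^{-n}$. This establishes Eqs.~\eqref{amp}--\eqref{Delta}.

\subsection{Decay width}
We now take $f_i=t$, $f_j=c$ and $Q=2/3$. The photon helicities $h_b=\pm$ are labeled by $\Sigma_b=\Sigma_bP_{h_b}$. Appendix~\ref{heavy} shows that, at order $1/M^2$ and up to terms of relative order $m_c/m_t$, Eq.~\eqref{amp} holds with
\begin{equation}
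\label{replace}
\Lambda_b\to\Sigma_b\sum_{\chi=\pm}d_\chi P_\chi,\qquad \Lambda_{12}\to\delta_{h_1h_2}\sum_{\chi=\pm}a_{h_1\chi}P_\chi,
\end{equation}
where
\begin{align}
\label{d}
16\pi^2M^2\,d_\chi&=m_t\,y_c^\chi y_t^{\chi*}\,\frac{2Q_k-Q_S}{12}+m_k\,y_c^\chi y_t^{-\chi*}\Big[Q_k\Big(\ln\frac{M^2}{m_k^2}-\frac32\Big)-\frac{Q_S}2\Big],\\
\label{a}
16\pi^2M^2\,a_{h\chi}&=Q_k^2\Big[-h\chi\,m_t\,y_c^\chi y_t^{\chi*}J+m_k\,y_c^\chi y_t^{-\chi*}\big(\delta_{h\chi}\,uI+2J\big)\Big],
\end{align}
and
\begin{equation}
I=\int\frac{d\sigma_1d\sigma_2}{m_k^2-u\rho-i0},\qquad J=1-m_k^2I .
\end{equation}
Equation~\eqref{d} is the familiar dipole form factor \cite{Lavoura,Dorsner}, in terms of which $\Gamma(t\to c\gamma)=\alpha m_t^3\sum_\chi|d_\chi|^2/4$. The functions $I$ and $J$ are the fermion triangle functions known from $b\to s\gamma\gamma$ \cite{Reina}. Their appearance is a check of the exact result. For $u\gg m_k^2$ one has $J\to1$ and $uI\to-[\ln(u/m_k^2)-i\pi]^2$.

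Let $\hat s=(p-p_1)^2/m_t^2$, $\hat t=(p-p_2)^2/m_t^2$ and $\hat u=u/m_t^2$. If $m_c=0$, emission from the charm leg gives, for $\hat s\to0$,
\begin{equation}
\frac{d\Gamma}{d\hat s\,d\hat t}\simeq\Gamma(t\to c\gamma)\,\frac{\alpha Q^2}{4\pi}\,\frac{1+\hat t^2}{\hat s\,(1-\hat t)} .
\end{equation}
This holds at all orders in $1/M^2$, because the residue in Eq.~\eqref{amp} is the on-shell one-photon vertex. A photon energy cut does not remove this region. The width defined in Ref.~\cite{Source}, with $m_c=0$ and $E_\gamma>5$ GeV, is therefore logarithmically divergent, and $m_c$ must be kept in the charm propagator.

We now sum over the doublets, the charged lepton loops ($Q_k=-1$, $Q_S=5/3$) and the neutrino loops ($Q_k=0$, $Q_S=2/3$, $\chi=-$ only). The couplings enter through
\begin{gather}
C^V_\chi=\sum_{\ell,a}\frac{y^\chi_{c\ell a}y^{\chi*}_{t\ell a}}{M_a^2},\qquad
C^S_{\chi\ell}=\frac{m_\ell}{m_t}\sum_a\frac{y^\chi_{c\ell a}y^{-\chi*}_{t\ell a}}{M_a^2},\nonumber\\
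C^T_\chi=\sum_{\ell,a}\frac{m_\ell}{m_t}\frac{y^\chi_{c\ell a}y^{-\chi*}_{t\ell a}}{M_a^2}\Big(\ln\frac{M_a^2}{m_\ell^2}-\frac23\Big).
\end{gather}
In units of $m_t/16\pi^2$, the form factors $-d_\chi$, $a_{\chi\chi}$ and $a_{-\chi\chi}$ are, respectively,
\begin{equation}
D_\chi=\kappa_\chi C^V_\chi+C^T_\chi,\qquad A_\chi=-C^V_\chi+\sum_\ell g_\ell\,C^S_{\chi\ell},\qquad A'_\chi=C^V_\chi+2\sum_\ell C^S_{\chi\ell},
\end{equation}
with $g_\ell=2-[\ln(u/m_\ell^2)-i\pi]^2$, $\kappa_+=11/36$ and $\kappa_-=13/36$. The difference between $\kappa_-$ and $\kappa_+$ is the neutrino loop.

Appendices~\ref{square} and \ref{phase} then give the one-loop, or continuum, branching ratio for $E_\gamma>\delta\,m_t/2$:
\begin{equation}
\label{BR}
{\rm Br}_{\rm cont}=B_0\sum_{\chi}\bigg\{8Q^2F\,|D_\chi|^2+\int_0^1d\hat u\,(1-\hat u)\Big[8Q\hat u\,{\rm Re}(D_\chi A_\chi^*)+(1-\hat u)\big(|A_\chi|^2+|A_\chi'|^2\big)\Big]\bigg\},
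\end{equation}
where $B_0=\alpha^2m_t^5/(2^{14}\pi^5\Gamma_t)$ and
\begin{align}
\label{F}
F&=\Big(2\ln\frac1\delta-\frac32+2\delta-\frac{\delta^2}2\Big)\ln\frac{m_t^2}{m_c^2}+4\ln\delta+\frac{1-5\delta}2+\delta^3\nonumber\\
&\quad-2\,{\rm Li}_2(\delta)-\ln^2(1-\delta)-\Big(\frac52+\delta\Big)\ln(1-\delta).
\end{align}
The remaining integrand is a polynomial in $\hat u$ and $\ln\hat u$, and is integrated in Appendix~\ref{phase}. Up to logarithms, the neglected terms are of order $m_t^2/M_a^2$, $m_c/m_t$ and $m_\ell^2/m_t^2$. In the nonsingular $\hat u$ integral we also neglected $\delta^2$. The rates and bounds below hold to this accuracy.

\subsection{Higgs pole}
The chain $t\to cH$, $H\to\gamma\gamma$ is formally of two-loop order, but it is resonant, as noted for other models in Refs.~\cite{DiazCruz,Jueid}. The LQ-induced decay $t\to cH$ was calculated in Ref.~\cite{Bolanos}. We need only its heavy LQ limit for $m_\ell=m_c=0$, in which the portal diagram alone survives.

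The vertex in Eq.~\eqref{rules} is then replaced by $-\lambda v\bar x\tau\,d\sigma$ on the scalar line, and $\Pi_{\rm rel}\to\bar x\sigma K$. Since $\int dx\,d\sigma\,\bar x^2\sigma/(\bar xM^2)=1/(4M^2)$, each loop contributes $-\lambda vm_t\,y_c^\chi y_t^{\chi*}/(64\pi^2M^2)$ to the coefficient of $\bar u_cP_\chi u_t$. In the narrow width approximation, we must add to Eq.~\eqref{BR} the term
\begin{equation}
\label{pole}
{\rm Br}_H={\rm Br}(H\to\gamma\gamma)\,\frac{m_t}{32\pi\Gamma_t}\Big(1-\frac{m_H^2}{m_t^2}\Big)^2\Big(\frac{vm_t}{64\pi^2}\Big)^2\sum_\chi n_\chi^2\,\bigg|\sum_{\ell,a}\frac{\lambda_a\,y^\chi_{c\ell a}y^{\chi*}_{t\ell a}}{M_a^2}\bigg|^2 ,
\end{equation}
where $n_+=1$ and $n_-=2$ count the LQ components in the loop.

\section{Bounds and estimates for the branching ratio}
\label{bounds}
The numbers below come from evaluating the closed formulas with $\alpha=1/137.04$, $m_t=172.5$ GeV, $\Gamma_t=1.32$ GeV, $m_c=1.5$ GeV, $m_\tau=1.777$ GeV, $m_H=125.2$ GeV, $v=246.2$ GeV, and the SM value ${\rm Br}(H\to\gamma\gamma)=2.27\times10^{-3}$ \cite{YR}. We use the cut $E_\gamma>5$ GeV of Ref.~\cite{Source} and measure LQ masses in TeV. Then $B_0=1.23\times10^{-12}$ and $F=29.9$. Changing $m_c$ by $0.2$ GeV changes $F$ by about $4\%$.

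A single chirality conserving product of couplings gives ${\rm Br}_{\rm cont}=b_\chi|y_c^\chi y_t^\chi|^2/M^4$, with
\begin{equation}
\label{b}
b_\chi=B_0\Big(8Q^2F\kappa_\chi^2-\frac43Q\kappa_\chi+\frac23\Big),\qquad b_+=1.27\times10^{-11},\quad b_-=1.75\times10^{-11}.
\end{equation}
A single chirality flipping product gives ${\rm Br}_{\rm cont}=b'\,|y_c^\chi y_t^{-\chi}|^2/M^4$, with
\begin{equation}
\label{bp}
b'=B_0\,\frac{m_\ell^2}{m_t^2}\big(8Q^2FL_M^2+8Q\,c_1L_M+c_2\big),\qquad L_M=\ln\frac{M^2}{m_\ell^2}-\frac23 .
\end{equation}
The coefficients $c_{1,2}$ are given in Eq.~\eqref{c12}. For the tau lepton, $c_1=-9.61$ and $c_2=1419$.

\subsection{Upper bound for any number of doublets}
With several doublets, the LQ contributions to observables such as $\tau\to\mu\gamma$ or the muon $g-2$ can cancel, so limits drawn from them can be evaded. No cancellation is possible in
\begin{equation}
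N_q^\chi=\sum_{\ell,a}\frac{|y^\chi_{q\ell a}|^2}{M_a^2},\qquad \mathcal N_q=\max_\chi N_q^\chi .
\end{equation}
Here $-N_q^\chi/2$ is the tree-level coefficient of the flavor conserving operator $(\bar q\gamma^\mu P_{-\chi}q)(\bar\ell\gamma_\mu P_\chi\ell)$, summed over $\ell$. The use of such coefficients to bound flavor violation is due to Ref.~\cite{Remmen}, and it was applied to the tree-level decays $t\to q\ell^+\ell^-$ in Ref.~\cite{Altmannshofer}. Our formulas extend it to $t\to c\gamma\gamma$, including the chirality flipping terms.

The two values of $\chi$ do not interfere. For each of them, the square root of the rate is a norm of the amplitude, and the amplitude is linear in the products of couplings. The triangle and Cauchy-Schwarz inequalities therefore give
\begin{equation}
\sqrt{{\rm Br}^{\chi}_{\rm cont}}\le\sum_{\ell,a}\frac{|y^\chi_{c\ell a}|}{M_a^2}\Big(\sqrt{b_\chi}\,|y^\chi_{t\ell a}|+\sqrt{b'_{\max}}\,|y^{-\chi}_{t\ell a}|\Big)
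\le\sqrt{N_c^\chi}\,\Big(\sqrt{b_\chi N_t^\chi}+\sqrt{b'_{\max}N_t^{-\chi}}\Big),
\end{equation}
where $b'_{\max}$ is the largest value of Eq.~\eqref{bp}. It is attained for the tau lepton and the heaviest doublet, and it grows only logarithmically with the mass of the latter. For $1\text{ TeV}\le M_a\le10$ TeV one has $b'_{\max}\le3.9\times10^{-12}$. Summing over $\chi$, and treating Eq.~\eqref{pole} in the same way, we obtain
\begin{equation}
\label{bound}
{\rm Br}_{\rm cont}\le6.9\times10^{-11}\,\mathcal N_c\,\mathcal N_t,\qquad
{\rm Br}_H\le1.5\times10^{-11}\,\lambda_{\max}^2\,\mathcal N_c\,\mathcal N_t ,
\end{equation}
with $\mathcal N_q$ in TeV$^{-2}$ and $\lambda_{\max}=\max_a|\lambda_a|$.

These bounds hold for any number of doublets and arbitrary complex Yukawa couplings. They are essentially optimal. One doublet of 10 TeV with four equal real couplings to the tau lepton saturates the second bound, and Eq.~\eqref{BR} gives $6.8\times10^{-11}\mathcal N_c\mathcal N_t$ for it.

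For comparison, the ATLAS limit ${\rm Br}(t\to cH)<4.3\times10^{-4}$ in the diphoton channel \cite{ATLAS} corresponds to ${\rm Br}_H\simeq10^{-6}$. A continuum of that size would need $\sqrt{\mathcal N_c\mathcal N_t}\gtrsim120$ TeV$^{-2}$. Including the pole with $\lambda_{\max}=4\pi$ lowers this to about $20$ TeV$^{-2}$. The benchmark points of Ref.~\cite{Source} have $\mathcal N_q\lesssim2$ TeV$^{-2}$. Tuning among doublets thus cannot make the decay observable unless it is accompanied by far larger flavor conserving contact interactions.

\subsection{Estimates in scenarios I and II}

\begin{table}[!ht]
\caption{${\rm Br}(t\to c\gamma\gamma)$ for one doublet when the indicated product of couplings has unit modulus and the other products vanish.\label{table}}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{llcccc}
\hline\hline
Contribution&Product&$M=1$ TeV&$1.5$ TeV&$1.7$ TeV&$2$ TeV\\
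\hline
Continuum&$y^+_{c\tau}y^+_{t\tau}$&$1.3\times10^{-11}$&$2.5\times10^{-12}$&$1.5\times10^{-12}$&$7.9\times10^{-13}$\\
Continuum&$y^-_{c\tau}y^-_{t\tau}$&$1.7\times10^{-11}$&$3.4\times10^{-12}$&$2.1\times10^{-12}$&$1.1\times10^{-12}$\\
Continuum&$y^\mp_{c\tau}y^\pm_{t\tau}$&$2.1\times10^{-12}$&$4.7\times10^{-13}$&$2.9\times10^{-13}$&$1.6\times10^{-13}$\\
Higgs pole&$n_\chi\lambda\,y^\chi_{c\tau}y^\chi_{t\tau}$&$3.0\times10^{-12}$&$5.9\times10^{-13}$&$3.6\times10^{-13}$&$1.9\times10^{-13}$\\
\hline\hline
\end{tabular}
\end{table}

Scenario I is governed by the first row of Table~\ref{table}, which confirms the order of magnitude found in Ref.~\cite{Source}. The second row is $38\%$ larger because of the neutrino loop. Whenever the chirality flipping products are absent, all the LQ parameters drop out of the ratio
\begin{equation}
\frac{{\rm Br}_{\rm cont}}{{\rm Br}(t\to c\gamma)}=\frac{\alpha}{16\pi}\Big(8Q^2F-\frac{4Q}{3\kappa_\chi}+\frac{2}{3\kappa_\chi^2}\Big)\simeq1.6\times10^{-2},
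\end{equation}
for either chirality. For non-chiral couplings the hierarchy can be reversed. With $M=1$ TeV, $y^-_{c\tau}=0$ and $y^-_{t\tau}\simeq-2.5\,y^+_{t\tau}$, the dipole $D_+$ vanishes, and with it $t\to c\gamma$, while $A_+$ and $A'_+$ do not.

Scenario II is governed by the third row at $M=1.7$ TeV:
\begin{equation}
{\rm Br}_{\rm cont}=2.9\times10^{-13}\,\big|Y^{RL}_{2\tau}Y^{LR}_{3\tau}\big|^2 .
\end{equation}
The coefficient reported in Ref.~\cite{Source} is $9.11\times10^{-12}$, which is 31 times larger. By Eq.~\eqref{d}, the corresponding coefficient for $t\to c\gamma$ is $1.8\times10^{-11}$. The earlier value would thus be half of the two-body rate, whereas the probability of radiating the second photon is $\alpha Q^2F/2\pi\simeq1.5\%$. We have not repeated the numerical integration of Ref.~\cite{Source} or compared its form factors with ours term by term, so we cannot locate the origin of the difference.

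Finally, the table shows that the Higgs pole exceeds the continuum for $|\lambda|>2.1$ if $y_c^+y_t^+$ dominates, and for $|\lambda|>1.2$ if $y_c^-y_t^-$ does. As an illustration, $|y^-_{c\tau}y^-_{t\tau}|=1$, $M=1$ TeV and $\lambda=3$ give ${\rm Br}(t\to c\gamma\gamma)\simeq10^{-10}$, ten times the largest value quoted in Ref.~\cite{Source}. The accompanying shift of the $Hgg$ coupling is $\lambda v^2/4M^2\simeq4.5\%$ \cite{Dorsner}. We have not confronted this point with a global fit to collider and flavor data.

\section{Final remarks}
\label{conclusions}
We have obtained the one-loop scalar LQ amplitude for $f_i\to f_j\gamma\gamma$ with no approximation on the masses, Eqs.~\eqref{amp}--\eqref{Delta}, and from it a finite closed-form $t\to c\gamma\gamma$ width for heavy doublets. The continuum is $1.6\%$ of the two-body rate for chiral couplings, and in scenario II it lies a factor of about 30 below the earlier estimate. A moderately large portal coupling makes the Higgs pole the main contribution. Equation~\eqref{bound} limits both contributions however many doublets are present and however their Yukawa couplings are tuned.

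Our rates do not include QCD corrections, and they count photons collinear with the charm quark. Rates with isolation cuts follow from the distribution in Eq.~\eqref{dist}. The bound applies to $(3,2,7/6)$ scalars and would have to be recalculated if other LQ representations were added.

\appendix

\section{Form factors for a heavy LQ}
\label{heavy}
Let $\mu^2=m_k^2-u\rho-i0$. For large $M$ we have $\Delta_{kk}\to x\mu^2+\bar xM^2$, while all the other denominators tend to $\Delta_0$, which does not depend on the $\sigma_b$. At order $1/M^2$,
\begin{equation}
\label{xint}
\int\frac{x^n\,dx}{x\mu^2+\bar xM^2}=\frac1{M^2}\Big(\ln\frac{M^2}{\mu^2}-\sum_{m=1}^n\frac1m\Big),\qquad
\int\frac{x^n\,dx}{(x\mu^2+\bar xM^2)^2}=\frac1{M^2\mu^2}.
\end{equation}
Moreover $\bar x/\Delta\to1/M^2$, and terms with $\bar x/\Delta^2$ are of order $1/M^4$ up to logarithms.

In Eq.~\eqref{L1} we write $[\Sigma_b,\slashed q]=\Sigma_b\slashed q-(\slashed q-\slashed p_b)\Sigma_b$ and move the two momenta to the ends of the fermion chain. Replacing them by $m_i$ and $m_j$ gives the dipole of Eq.~\eqref{d}, since $\int dx\,x\hat Q=(2Q_k-Q_S)/6$. The remainders cancel the external propagators in Eq.~\eqref{amp}. As $[\Sigma_1,\slashed\epsilon_2]=2\,\epsilon_1\cdot\epsilon_2\,\slashed p_1$, they add to $16\pi^2M^2\Lambda_{12}$ the contact term
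\begin{equation}
\label{contact}
Q\,\epsilon_1\cdot\epsilon_2\;\Gamma_j\slashed K\bar\Gamma_i\int dx\,x\hat Q .
\end{equation}

For Eq.~\eqref{L12} we use $\delta_{rr'}\xi_r-\eta_r\eta_{r'}=x\bar x$ and write the second numerator of Eq.~\eqref{X} as $x\bar x+\delta_{rr'}\xi_r[\delta(\sigma_1-\sigma_2)-1]$. The $x\bar x$ piece cancels in $\sum X_{rr'}-X_{00}$ by charge conservation. In $\sum Z_{rr'}$ it gives minus Eq.~\eqref{contact}, so the contact term disappears. The square bracket integrates to zero against $1$ and $\sigma_b$, and the differences of denominators in Eq.~\eqref{Z} vanish when $\Delta$ is independent of the $\sigma_b$. Only $r=r'=k$ is left.

Let $\int_\triangle$ denote integration over $\zeta=\min\sigma_b$ and $\zeta'=1-\max\sigma_b$, with $\zeta+\zeta'\le1$. Then $\rho=\zeta\zeta'$ and $J=-2u\int_\triangle\rho/\mu^2$. We need two identities:
\begin{equation}
\label{ids}
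\int d\sigma_1d\sigma_2\,[\delta(\sigma_1-\sigma_2)-1]\ln\mu^2=J,\qquad
\int_\triangle\Big(\frac{u\zeta}{\mu^2}+2\ln\frac{\mu^2}{m_k^2}\Big)=-J .
\end{equation}
The first is the divergence theorem for the vector field $(\zeta,\zeta')\ln\mu^2$. An extra factor $\sigma_b$ halves it, by the symmetry $\sigma_{1,2}\to1-\sigma_{1,2}$. For the second, integration by parts in $\zeta'$ gives $\int_\triangle\ln(\mu^2/m_k^2)=-u\int_\triangle\zeta(1-\zeta-\zeta')/\mu^2$. The left-hand side is thus $-J+u\int_\triangle\zeta(2\zeta-1)/\mu^2$. The last term vanishes because, after the $\zeta'$ integration, its integrand is odd under $\zeta\to1-\zeta$.

Using Eqs.~\eqref{xint} and \eqref{ids}, together with $\slashed p_1\Sigma_2\Sigma_1=-u\,\slashed p_1\slashed\epsilon_2\slashed\epsilon_1=u\,\slashed\epsilon_2\Sigma_1$, we find for the remaining terms
\begin{align}
M^2\!\int X_{kk}&\to Q_k^2\Big(\frac I2\{\Sigma_1,\Sigma_2\}-2J\,\epsilon_1\cdot\epsilon_2\Big),&
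M^2\!\int Z_{kk}&\to Q_k^2\,J\slashed K\Big(\frac1u\{\Sigma_1,\Sigma_2\}+\epsilon_1\cdot\epsilon_2\Big).
\end{align}
Both vanish for $h_1\ne h_2$. For $h_1=h_2=h$ we choose the phases so that $\epsilon_1\cdot\epsilon_2=-1$, which gives $\{\Sigma_1,\Sigma_2\}=2uP_h$. Hence
\begin{equation}
\Lambda_{12}\to\frac{Q_k^2}{16\pi^2M^2}\,\Gamma_j\Big[m_k\big(uIP_h+2J\big)+hJ\slashed K\gamma_5\Big]\bar\Gamma_i .
\end{equation}
The vector current has dropped out, as Furry's theorem requires. Equation~\eqref{a} follows from $K=p-p'$ and the Dirac equation.

\section{Square amplitude}
\label{square}
Outside the collinear regions we may set $m_c=0$. We also set $m_t=1$, $z_1=1-\hat s$ and $z_2=1-\hat t$. Equations~\eqref{amp} and \eqref{replace} give $\mathcal M=e^2\sum_\chi\bar u_cP_\chi O_\chi u_t$, with
\begin{equation}
O_\chi=Qd_\chi\Big[\frac{2\hat u\,\epsilon_2\cdot p}{\hat sz_2}\Sigma_1+\frac{\Sigma_1\Sigma_2}{z_2}-\frac{\Sigma_2\Sigma_1}{\hat s}+(1\leftrightarrow2,\ \hat s\leftrightarrow\hat t)\Big]+\delta_{h_1h_2}a_{h_1\chi}.
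\end{equation}
Let $\|O\|^2=\sum_{\rm spins}|\bar u_cP_\chi Ou_t|^2$, so that $\|1\|^2=1-\hat u$. There are three cases.

For $h_1=h_2=-\chi$ the bracket does not contribute, and $\|O_\chi\|^2=(1-\hat u)|a_{-\chi\chi}|^2$.

For $h_1=-h_2=\chi$ only its first term contributes. Since $|\epsilon_2\cdot p|^2=\hat s\hat t/2\hat u$ and $\|\Sigma_1\|^2=2\hat tz_1$, we get $\|O_\chi\|^2=4Q^2|d_\chi|^2\,\hat u\hat t^2z_1/(\hat sz_2^2)$. The opposite assignment follows by exchanging the photons.

For $h_1=h_2=\chi$ we use spinors of chirality $\chi$. Up to a common phase, $\Sigma_2=\sqrt2\,|2\rangle\langle2|$ and $2\epsilon_2\cdot p=\sqrt2\,\langle2c\rangle[c1]/[21]$, and likewise for photon 1. It follows that $2(\epsilon_2\cdot p)\,\bar u_c\Sigma_1=-(\hat t/\hat u)\,\bar u_c\Sigma_2\Sigma_1$. In terms of the complementary projectors $E_1=\Sigma_2\Sigma_1/2\hat u$ and $E_2=\Sigma_1\Sigma_2/2\hat u$,
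\begin{equation}
P_\chi O_\chi=\sum_{b}\big(2\hat uQd_\chi\,\phi_b+a_{\chi\chi}\big)E_b,\qquad \phi_1=\frac1{z_1}-\frac1{\hat sz_2},\qquad \phi_2=\frac1{z_2}-\frac1{\hat tz_1}.
\end{equation}
The norms are $\|E_1\|^2=\hat sz_1/\hat u$ and $\|E_2\|^2=\hat tz_2/\hat u$. The scalar product of $E_1$ and $E_2$ is real, as there are only three independent momenta, and $\|E_1+E_2\|^2=1-\hat u$ fixes it to be $-\hat s\hat t/\hat u$. The interference between $d_\chi$ and $a_{\chi\chi}$ is then proportional to $\hat s\phi_1+\hat t\phi_2=-2$.

Adding the three cases, and including factors of $1/2$ for the top quark spin and for the identical photons, we obtain
\begin{equation}
\label{dist}
\frac{d\Gamma}{d\hat s\,d\hat t}=\frac{\alpha^2m_t^3}{64\pi}\sum_\chi\Big[4Q^2|d_\chi|^2\,W-8Q\hat u\,{\rm Re}(d_\chi a_{\chi\chi}^*)+(1-\hat u)\big(|a_{\chi\chi}|^2+|a_{-\chi\chi}|^2\big)\Big],
\end{equation}
where
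\begin{align}
W&=\hat u\Big(\hat sz_1\phi_1^2+\hat tz_2\phi_2^2-2\hat s\hat t\phi_1\phi_2+\frac{\hat t^2z_1}{\hat sz_2^2}+\frac{\hat s^2z_2}{\hat tz_1^2}\Big)=w(\hat s,\hat t)+w(\hat t,\hat s),\\
\label{w}
w(\hat s,\hat t)&=\frac{1+\hat t^2}{\hat sz_2}+\frac2{z_1z_2}-\frac2{z_2^2}+\frac{z_1-3}{z_2}-3\hat u .
\end{align}
As a check, $W=\hat u\,r_0/(8\hat s\hat tz_1^2z_2^2)$, where $r_0$ is the polynomial in the dipole contribution to $b\to s\gamma\gamma$, Eq.~(2.5) of Ref.~\cite{Asatrian}.

\section{Phase space integration}
\label{phase}
The function $F$ is the integral of $w$ over $\hat s,\hat t,\hat u\ge0$ and $z_{1,2}\ge\delta$, with $\delta\le1/2$. Only the first term of Eq.~\eqref{w} is sensitive to $r_c=m_c^2/m_t^2$. In the collinear region $\hat t$ is the momentum fraction of the charm quark. Quasi-collinear factorization \cite{Catani} replaces that term by
\begin{equation}
\frac1{s'}\Big(\frac{1+\hat t^2}{z_2}-\frac{2r_c}{s'}\Big),\qquad \frac{r_cz_2}{\hat t}\le s'=\frac{2p'\cdot p_2}{m_t^2}\le s_{\max}=\min(z_2,1-\delta).
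\end{equation}
With $\bar L=\ln(1-\delta)$, its integral is
\begin{align}
F_1&=\int_0^{1-\delta}d\hat t\,\Big(\frac{1+\hat t^2}{z_2}\ln\frac{\hat t\,s_{\max}}{r_cz_2}-\frac{2\hat t}{z_2}\Big)\nonumber\\
&=\Big(2\ln\delta+\frac32-2\delta+\frac{\delta^2}2\Big)\ln r_c+2{\rm Li}_2(\delta)-\frac{\pi^2}3+2\ln\delta-\bar L^2-\Big(3-2\delta+\frac{\delta^2}2\Big)\bar L+\frac{13}4-5\delta .
\end{align}
The other terms of Eq.~\eqref{w} require
\begin{gather}
\int\frac1{z_1z_2}=\frac{\pi^2}6-2{\rm Li}_2(\delta),\qquad
\int\frac1{z_2^2}=\bar L-\ln\delta+\delta,\qquad \int\hat u=\frac{1-2\delta^3}6,\nonumber\\
\int\frac{z_1-3}{z_2}=\Big(\frac52-3\delta+\frac{\delta^2}2\Big)\bar L-\frac94(1-2\delta).
\end{gather}
Adding them to $F_1$ with the coefficients of Eq.~\eqref{w} gives Eq.~\eqref{F}.

The remaining terms of Eq.~\eqref{dist} depend only on $\hat u$. The cut removes an area $\delta^2$ from their integration region, which we neglect, and this yields Eq.~\eqref{BR}. The $\hat u$ integrals follow from $\int_0^1\hat u^m\ln^n\hat u\,d\hat u=(-1)^nn!/(m+1)^{n+1}$. In particular, with $L=\ln(m_t^2/m_\ell^2)$,
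\begin{align}
\label{c12}
c_1&=\int_0^1 d\hat u\,\hat u(1-\hat u)\,{\rm Re}\,g_\ell=-\frac{L^2}6+\frac{5L}{18}+\frac{\pi^2}6+\frac{17}{108},\nonumber\\
c_2&=\int_0^1 d\hat u\,(1-\hat u)^2\big(|g_\ell|^2+4\big)=\frac{L^4}3-\frac{22L^3}9+\frac{85L^2}9-\frac{575L}{27}+\frac{3661}{162}\nonumber\\
&\qquad+(2\pi^2-4)\Big(\frac{L^2}3-\frac{11L}9+\frac{85}{54}\Big)+\frac{(\pi^2+2)^2+4}3 .
\end{align}

\end{document}
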